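\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\co}{\colon \thinspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{On the doubled tetrus and the hexagonal torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tetrus is a hyperbolic $3$-manifold with totally geodesic boundary, obtained by Paoluzzi and Zimmermann by pairing the faces of a truncated octahedron. DeBlois showed that its double has a sixfold cover which is a double across a surface of genus $13$ and fibers with fiber of genus $19$. We give a short proof which starts from the face pairing. When the octahedron is flattened onto a rhombus, the pairing becomes the order six rotation of the hexagonal torus, and the fibering comes from a linear function on that torus.
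\end{abstract}
\maketitle

This paper concerns the \textit{tetrus} $M_{4,1}$, one of the compact hyperbolic $3$-manifolds $M_{n,k}$ with totally geodesic boundary constructed by Paoluzzi and Zimmermann \cite{ZP}. For a manifold $M$ with boundary, write $DM = M \cup_{\partial} \overline{M}$ for its \textit{double}, the union of $M$ and a mirror copy along their common boundary. Our purpose is to give a simpler proof of the main theorem of \cite{DeB}.

\begin{thm}[DeBlois] \label{fibered}
The doubled tetrus has a connected cover $p \co D\widetilde{M} \to DM_{4,1}$ of degree $6$ with the following two properties. It is the double of a manifold $\widetilde{M}$ whose boundary $p^{-1}(\partial M_{4,1})$ is a closed connected surface of genus $13$, and it fibers over $S^1$ with fiber a closed connected surface $\widetilde{F}$ of genus $19$.
\end{thm}

We keep the strategy of \cite{DeB}. The tetrus is a twofold branched cover of a one-holed torus bundle with monodromy of order six. Passing to a sixfold cover and doubling turns this bundle into a product, in which one looks for a fibering transverse to the branch locus. Such a fibering lifts to the branched cover, by an observation of Thurston (see \cite{Sul}).

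Most of the work in \cite{DeB} goes into locating the branch locus and making it transverse. There the tetrus is described by means of a Montesinos tangle and its group, and the bundle is assembled from Seifert fibered solid tori. The branch curves are then drawn on a surface made of ten polygons, together with a second system of curves along which the fibers are spun. The signs and the number of their crossings are read from the drawing.

Our simplification is to map the defining octahedron of the tetrus directly to a flat torus. This produces the bundle at once, and it shows that the branch arcs are \emph{straight lines}. A linear function is monotone on every line, so there are no crossings to inspect, and the genus of the fiber is found by adding six integers. We also construct $\widetilde{M}$ as a fiber product, which removes the arguments of \cite{DeB} with subgroups and amalgamated products. The only information about the tetrus that we quote is its definition.

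Section \ref{sec:branched} contains a criterion for a branched cover of a product to fiber. In Section \ref{sec:tetrus} we define the tetrus and flatten it, and in Section \ref{sec:fibering} we prove Theorem \ref{fibered}.

Virtual fibering of $DM_{4,1}$ also follows from work of Agol, Boyer and Zhang \cite{ABZ}, whose Theorem 1.7 is a general transversality criterion, and now from Agol's theorem on all closed hyperbolic $3$-manifolds \cite{Agol}. What Theorem \ref{fibered} adds to these is the degree and the two genera. Two of our tools have well known models. Flattening tetrahedra onto a punctured torus and stacking them is the idea behind the layered triangulations of Floyd and Hatcher \cite{FH}. A linear fibering of the $3$-torus, transverse to straight branch curves, appears in Thurston's example of the right-angled dodecahedron (see \cite{Sul} and \cite{DO}).


\section{Fibering branched covers of products} \label{sec:branched}

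Throughout, $S^1 = \mathbb{R}/\mathbb{Z}$. A \textit{twofold branched cover} of $3$-manifolds is a twofold covering map away from a properly embedded $1$-manifold, the branch locus, over which it is locally modeled on the map $(z,s) \mapsto (z^2,s)$ of $\mathbb{C} \times \mathbb{R}$. The proposition below takes the place of the spinning construction in \cite{DeB}. The last paragraph of its proof is Thurston's observation.

\begin{prop} \label{criterion}
Let $\Sigma$ be a closed surface, and let $K \subset \Sigma \times S^1$ be a smooth link with components of the form $\lambda_j \times \{t_j\}$. Suppose that $u \co \Sigma \to S^1$ is smooth, and that each $\lambda_j$ can be oriented so that $u|_{\lambda_j}$ has nonnegative derivative and degree $d_j > 0$. If $q \co W \to \Sigma \times S^1$ is a twofold cover branched over $K$, then $W$ fibers over $S^1$, and the fiber is a twofold cover of $\Sigma$ branched over $\sum d_j$ points.
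\end{prop}

\begin{proof}
Parametrize $\lambda_j$ by $s \in S^1$ and put $u_j(s) = u(\lambda_j(s))$. The map $s \mapsto d_j s - u_j(s)$ has degree zero, so it lifts to a real valued function. Extend these functions, one on each component of $K$, to a smooth function $g \co \Sigma \times S^1 \to \mathbb{R}$. Choose $\epsilon \in (0,1)$ with $\epsilon\,|\partial g/\partial t| < 1$ everywhere, and define $f \co \Sigma \times S^1 \to S^1$ by
\[ f(x,t) = t + u(x) + \epsilon\, g(x,t). \]
On each circle $\{x\} \times S^1$ this map has positive derivative and degree one. Hence $f$ is a submersion, and each of its fibers projects diffeomorphically to $\Sigma$. On $\lambda_j \times \{t_j\}$ it has degree $d_j$ and derivative $(1-\epsilon)u_j' + \epsilon d_j > 0$. Hence each fiber meets $K$ transversely, in $\sum d_j$ points.

Use a partition of unity to choose a vector field $V$ on $\Sigma \times S^1$, tangent to $K$, with $df(V) = 1$. Its flow preserves $K$, so it lifts to the covering space $W - q^{-1}(K)$ of the complement of $K$. The lift extends continuously to $W$, since $W$ is compact and $q$ is one-to-one over $K$. The lifted flow trivializes $f \circ q$ over each interval of $S^1$. Thus $f \circ q$ is a fibering, whose fibers are the preimages under $q$ of those of $f$.
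\end{proof}


\section{Flattening the tetrus} \label{sec:tetrus}

We give the definition of \cite{ZP} in the notation of \cite[\S 2]{FV}.

\begin{dfn}
Let $P$ be a regular octahedron with poles $N$ and $S$ and equatorial vertices $L_i$, $i \in \mathbb{Z}/4$. Pair its faces by the affine maps
\begin{equation} \label{pairing}
L_i L_{i+1} N \longrightarrow S L_{i+1} L_{i+2},
\end{equation}
which match vertices in the order written. The quotient has a single vertex, and the \textit{tetrus} $M = M_{4,1}$ is the complement of an open cone neighborhood of it.
\end{dfn}

We write $M^{\circ}$ for the complement of the vertex itself. The pairing identifies oriented edges as follows:
\[ L_i L_{i+1} \sim L_i N \sim S L_{i+2} \sim L_{i+1} L_{i+2}. \]
So $M^{\circ}$ consists of the interior of $P$, four open triangles and one open edge. The half-turn $\iota$ of $P$ about the axis $NS$ respects \eqref{pairing}, and so it acts on $M^{\circ}$. It permutes the four triangles freely and preserves the orientation of the edge. Its fixed set therefore consists of the edge and the axis, and $M^{\circ} \to M^{\circ}/\iota$ is a twofold cover branched over their images.

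We will identify this quotient using the hexagonal torus. Let $\zeta = (1+\sqrt{-3})/2$, so that $\zeta^6 = 1$ and $\zeta^2 = \zeta - 1 = -\bar\zeta$. Let $E = \mathbb{C}/\mathbb{Z}[\zeta]$, let $B \subset E$ be the open disk of radius $1/8$ about $0$, and let $F = E - B$. Define
\[ \sigma \co E \times \mathbb{R} \to E \times \mathbb{R}, \qquad \sigma(z,t) = (\zeta z,\, t+2), \]
and let $Y = (F \times \mathbb{R})/\langle \sigma \rangle$. For $j \in \mathbb{Z}$, define primitive lattice vectors $v_j$ by
\[ v_0 = 1, \qquad v_1 = 1 + \zeta, \qquad v_{j+2} = \zeta v_j. \]
The segment $[0,v_j]$ projects to a simple closed geodesic $\gamma_j \subset E$, which meets the disk of radius $1/4$ about $0$ in a diameter. Let $\alpha_j$ be the arc $\gamma_j \cap F$.

\begin{prop} \label{flatten}
There is a twofold branched cover $M \to Y$ whose branch locus has preimage $\bigcup_{j \in \mathbb{Z}} \alpha_j \times \{j\}$ in $F \times \mathbb{R}$.
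\end{prop}

\begin{proof}
Put $E^{\circ} = E - \{0\}$. We will fit $P/\iota$ between the graph of a function on $E^{\circ}$ and the image of that graph under $\sigma$.

\smallskip
\textit{The two graphs.} Let $e_0, e_1, e_2$ be the closed geodesics through $0$ with directions $1, \zeta, \zeta^2$, each with $0$ removed. They are disjoint, and they cut $E^{\circ}$ into two open triangles. Let $r_k$ be the distance to $e_k$, with indices modulo $3$, and put
\[ w_k = \frac{r_{k+1}\, r_{k+2}}{r_0 r_1 + r_1 r_2 + r_2 r_0}. \]
The $w_k$ form a partition of unity on $E^{\circ}$. Each $w_k$ is positive on the open triangles and equal to $1$ on $e_k$, and $w_{k+1}(\zeta z) = w_k(z)$. Define
\[ h_- = 2w_1 + 4w_2, \qquad h_+ = h_- + 6w_0. \]
Then $h_+(\zeta z) = (2w_0 + 4w_1 + 6w_2)(z) = h_-(z) + 2$. So if $G$ is the graph of $h_-$, then $\sigma G$ is the graph of $h_+$.

The rhombus $R \subset \mathbb{C}$ with vertices $0, \bar\zeta, 1, \zeta$ is a fundamental domain for $E$. Its open sides project to $e_1$ and $e_2$. Thus $h_- = h_+$ on the sides of $R$, while $h_- < h_+$ in its interior.

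\smallskip
\textit{The map.} Cut $P$ into the four tetrahedra $\Delta_i = N S L_i L_{i+1}$. Let $\pi \co P \to R$ be affine on each of them, with
\[ N \mapsto \zeta, \qquad S \mapsto \bar\zeta, \qquad L_0, L_2 \mapsto 0, \qquad L_1, L_3 \mapsto 1. \]
The two outer faces of $\Delta_i$, those in $\partial P$, together map homeomorphically onto $R$. So do its two inner faces. The preimage of $z \in R$ in $\Delta_i$ is a segment with one outer end and one inner end, and it degenerates to a point exactly when $z \in \partial R$.

Away from the vertices of $P$, let $\tau$ be the function which is affine on each of these segments, with value
\[ \tfrac12\bigl(h_-(z) + h_+(z)\bigr) \ \text{ at the inner end}, \qquad
\begin{cases} h_-(z), & i \text{ even} \\ h_+(z), & i \text{ odd} \end{cases} \ \text{ at the outer end}. \]
It is well defined and continuous because $h_- = h_+$ on the sides of $R$. The map $\Phi = (\pi,\tau)$, with values in $E^{\circ} \times \mathbb{R}$, satisfies $\Phi \circ \iota = \Phi$. It sends the outer faces of $\Delta_0$ and $\Delta_2$, which we call \textit{lower}, into $G$. It sends those of $\Delta_1$ and $\Delta_3$, which we call \textit{upper}, into $\sigma G$.

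Each pairing in \eqref{pairing} matches a lower face with an upper face. Read from lower to upper and projected by $\pi$, it is
\begin{align*}
(0,1,\zeta) &\mapsto (\bar\zeta,1,0), & \text{that is,}\quad z &\mapsto \zeta z + \bar\zeta, && \text{for $i$ even;} \\
(\bar\zeta,0,1) &\mapsto (1,0,\zeta), & \text{that is,}\quad z &\mapsto \zeta z, && \text{for $i$ odd.}
\end{align*}
On $E$, both maps are multiplication by $\zeta$. So the images of paired points under $\Phi$ differ by $\sigma$, and $\Phi$ induces a continuous map
\[ \phi \co M^{\circ}/\iota \longrightarrow (E^{\circ} \times \mathbb{R})/\langle \sigma \rangle. \]

\smallskip
\textit{The map $\phi$ is a bijection.} The graphs $\sigma^n G$ tend to $\pm\infty$ with $n$. Each lies on or above the one before, and strictly above it over the open triangles. The three edges of $G$ are $e_0 \times \{0\}$ and its images $e_1 \times \{2\}$ and $e_2 \times \{4\}$ under $\sigma$ and $\sigma^2$. It follows that each orbit of $\sigma$ in $E^{\circ} \times \mathbb{R}$ has exactly one point in the union of the following sets:
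\begin{enumerate}
\item the region $\{(z,t) : h_-(z) < t < h_+(z)\}$;
\item the two open triangles of $G$;
\item the edge $e_0 \times \{0\}$.
\end{enumerate}
These correspond to the cells of $M^{\circ}/\iota$. Over an interior point $z$ of $R$, the space $(\operatorname{int} P)/\iota$ consists of two half-open segments, from $\Delta_0$ and $\Delta_1$, joined at their inner ends. The function $\tau$ takes their union bijectively to $(h_-(z),h_+(z))$, so $(\operatorname{int} P)/\iota$ maps bijectively to (1). The two open triangles of $M^{\circ}/\iota$ are represented by the outer faces of $\Delta_0$, and map bijectively to (2). The open edge is represented by $L_0L_1$, and maps bijectively to (3). Hence $\phi$ is a bijection.

The points of $P$ which project into $B$ form $\iota$-invariant cone neighborhoods of the vertices, and we may remove these to obtain $M$. Then $\phi$ restricts to a continuous bijection $M/\iota \to Y$ of compact Hausdorff spaces, which is a homeomorphism.

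\smallskip
\textit{The branch locus.} The truncated edge $L_0L_1$ maps to $\alpha_0 \times \{0\}$. The axis $NS$ projects to the diagonal $[\bar\zeta,\zeta]$ of $R$, and $\zeta - \bar\zeta = v_3$. The isometry $z \mapsto 1 - \bar{z}$ of $E$ fixes this diagonal pointwise and exchanges $e_1$ with $e_2$. So $w_1 = w_2$ along the diagonal, and on the axis we have
\[ \tau = 3w_0 + 2w_1 + 4w_2 = 3. \]
Thus the truncated axis maps to $\alpha_3 \times \{3\}$. Since $\sigma$ takes $\alpha_j \times \{j\}$ to $\alpha_{j+2} \times \{j+2\}$, the translates of these two arcs are exactly the arcs in the statement.
\end{proof}


\section{Fibering a cover of the doubled tetrus} \label{sec:fibering}

It remains to pull back the branched cover of Proposition \ref{flatten} to a product, and to choose the function $u$ for Proposition \ref{criterion}.

\begin{proof}[Proof of Theorem \ref{fibered}]
Since $\sigma^6(z,t) = (z,t+12)$, the map $F \times S^1 \to Y$ which sends $(z,t)$ to the class of $(z,12t)$ is a covering of degree $6$. Form the fiber product
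\[ \widetilde{M} = M \times_Y (F \times S^1), \]
the set of pairs of points with the same image in $Y$. The projection $p \co \widetilde{M} \to M$ is the pullback of a covering of degree $6$, so it is one too. The projection $q \co \widetilde{M} \to F \times S^1$ is locally a copy of $M \to Y$. By Proposition \ref{flatten}, it is a twofold cover branched over the twelve arcs $\alpha_j \times \{j/12\}$, $0 \leq j < 12$.

A twofold cover of a connected orientable manifold with nonempty branch locus is connected and orientable. This applies to $\widetilde{M}$. It also applies to $\partial \widetilde{M} = p^{-1}(\partial M)$, which covers the torus $\partial F \times S^1$ with $24$ branch points. So $\chi(\partial\widetilde{M}) = -24$, and $\partial \widetilde{M}$ has genus $13$.

Doubling $p$ gives a covering $D\widetilde{M} \to DM$ of degree $6$. Doubling $q$ gives a twofold cover $D\widetilde{M} \to DF \times S^1$ branched over the twelve circles $\lambda_j \times \{j/12\}$, where $\lambda_j$ is the double of $\alpha_j$. The surface $DF$ has genus $2$. We smooth it using the radial collar of $\partial F$, so that the $\lambda_j$ are smooth.

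Let $c \co DF \to E$ be a smooth map which collapses $\overline{F}$ to $0$ and stretches $F$ radially over $B$. Explicitly, set $c(z) = \rho(|z|)z$ on the annulus $1/8 \leq |z| \leq 1/4$ in $F$, and $c(z) = z$ on the rest of $F$. Here $\rho$ is smooth and nondecreasing, equal to $0$ near $1/8$ and to $1$ near $1/4$. Then $c$ carries $\lambda_j$ once around $\gamma_j$ without backtracking.

The real linear function $\ell(x + y\zeta) = x + 3y$ induces a map $\ell \co E \to S^1$. Put $u = \ell \circ c$. Since $\gamma_j$ is straight, $u$ is monotone on $\lambda_j$, and for a suitable orientation of $\lambda_j$ its degree is $d_j = |\ell(v_j)|$. We have $v_{j+6} = -v_j$, and
\[ \begin{array}{c|cccccc}
j & 0 & 1 & 2 & 3 & 4 & 5 \\ \hline
v_j & 1 & 1+\zeta & \zeta & 2\zeta-1 & \zeta-1 & \zeta-2 \\
\ell(v_j) & 1 & 4 & 3 & 5 & 2 & 1
\end{array} \]
So the twelve degrees are positive, and their sum is $32$. By Proposition \ref{criterion}, $D\widetilde{M}$ fibers over $S^1$, and the fiber $\widetilde{F}$ is a twofold cover of $DF$ branched over $32$ points. It is therefore closed, connected and orientable, with
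\[ \chi(\widetilde{F}) = 2\cdot(-2) - 32 = -36. \]
Hence $\widetilde{F}$ has genus $19$.
\end{proof}

\begin{remark}
The same proof applies to $M_{n,k}$ for every even $n = 2m \geq 4$. This manifold is obtained from the bipyramid over an $n$-gon by the pairing $L_iL_{i+1}N \to SL_{i+k}L_{i+k+1}$, where $\gcd(2-k,n) = 1$. Again all edges are identified, and $k$ is odd. The map $\Phi$ depends only on the parity of indices, so we may take $\iota$ to be the rotation $L_i \mapsto L_{i+2}$ of order $m$, and replace twofold branched covers by $m$-fold cyclic ones. The result is a sixfold cover of $DM_{n,k}$ which is a double across a surface of genus $12m-11$. It fibers with $\chi(\widetilde{F}) = -2m - 32(m-1)$, so its fiber has genus $17m - 15$.
\end{remark}


\end{document}
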